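\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\prob}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\expe}{\mathbf E}
\newcommand{\G}{\mathcal G}
\newcommand{\Esc}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{The recurrent sets of dynamical random walk on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amir and Hoffman found exceptional times at which dynamical random walk on $\Z^2$ visits the origin finitely often and its neighbours infinitely often. We determine everything that can happen. Almost surely, a set is the set of sites visited infinitely often at some time if and only if it has no finite component, and each such set occurs on a set of times of Hausdorff dimension one. This answers a question of Amir and Hoffman.

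We also show that the walk can avoid any set $A$ with $\sum_{y\in A}(\log(2+|y|))^{-3/2}<\infty$, and that the exponent $3/2$ is optimal. Finally, the times at which $|S_n|\ge\sqrt n\,e^{-b\sqrt{\log n}}$ for all large $n$ have dimension $1-b^{-2}$ if $b>1$, and there are none if $b<1$.
\end{abstract}

\section{Introduction}

Let $X_1(t),X_2(t),\dots$, $t\ge0$, be independent right-continuous processes. Each is uniform on the four unit vectors of $\Z^2$ and is redrawn whenever its own rate one Poisson clock rings. Dynamical random walk is the family
$$S_n(t)=X_1(t)+\dots+X_n(t).$$
We call $n$ the \emph{step} and $t$ the \emph{time}. At a fixed time the walk almost surely visits every site infinitely often.

The model is due to Benjamini, H\"aggstr\"om, Peres and Steif \cite{BHPS}, who found exceptional times of recurrence in dimensions three and four. Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM} studied the times of unusually large fluctuations. In the plane, Hoffman \cite{H} proved that the times of transience have dimension one. He remarked that his method gives an escape rate $\sqrt n\exp(-(\log n)^s)$ with $s$ close to $3/4$.

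Amir and Hoffman \cite{AH} proved that there is also a set of times of dimension one at which the origin is visited finitely often and its neighbours infinitely often. They noted that their argument extends to two finite sets, one to be avoided and one to be visited. They also showed that a set within bounded distance of every site can never be avoided. They then asked whether $\Z^2$ can be split into two infinite sets so that, at some time, the sites visited infinitely often are exactly those of one part.

In this paper we characterize the splittings for which this happens, and we show that all of them occur in a single realization. We also find the critical growth exponent for sets that can be avoided altogether, and the optimal rate of escape, including its constant.

The proof has two parts. First we \emph{steer} a single walk so that it behaves as required, interfering with it only in a small region. The walks at two different times are rarely in that region at the same step, so the corresponding likelihood ratios are almost orthogonal (Theorem \ref{key}). Then we use these likelihood ratios as densities of random measures on the time axis.

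The second moment method, and the use of resampled steps to separate two walks, are as in \cite{H,AH}. The idea of prescribing rare returns to the origin is from \cite{AH}. Random measures with martingale densities are classical \cite{K}.

\section{Definitions, Notation and Main Results}

Write $B(x,r)=\{y\in\Z^2:|y-x|\le r\}$ and $B(r)=B(0,r)$. The \emph{recurrent set} at time $t$ is
$$R(t)=\{x:\ S_n(t)=x\text{ for infinitely many }n\}.$$
Call $V\subset\Z^2$ \emph{admissible} if it has no finite nearest-neighbour component. The empty set is admissible. All time intervals have positive length, and $\dim$ is Hausdorff dimension.

\begin{thm}\label{main}
Almost surely, $R(t)$ is admissible for every $t$, and
$$\dim\{t\in I:R(t)=V\}=1$$
for every admissible $V$ and every interval $I\subset[0,\infty)$ simultaneously.
\end{thm}

The case $V=\Z^2\setminus\{0\}$ gives the main theorem of \cite{AH}. A half-plane, or even a half-line, answers the question asked there.

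In Theorem \ref{main} each site outside $V$ has a last visit, but the complement of $V$ as a whole may be visited infinitely often. The next result concerns the stronger requirement.

\begin{thm}\label{avoid}
\begin{enumerate}
\item Suppose that $A\subset\Z^2$ satisfies
\begin{equation}\label{thin}
\sum_{y\in A}(\log(2+|y|))^{-3/2}<\infty .
\end{equation}
Almost surely, for every admissible $V\subset\Z^2\setminus A$ and every interval $I$,
$$\dim\{t\in I:\ R(t)=V\text{ and }S_n(t)\in A\text{ for only finitely many }n\}=1.$$
If the origin lies in an infinite component of $\Z^2\setminus A$ and $I=[0,\infty)$, one may require that $S_n(t)\notin A$ for all $n$.
\item There is a set $A$ with $|A\cap B(r)|=O((\log r)^{3/2})$ such that, almost surely, at every time $t$ the walk is in $A$ for infinitely many $n$.
\end{enumerate}
\end{thm}

For $b>0$ let
$$\Esc_b=\{t:\ |S_n(t)|\ge\sqrt n\exp(-b\sqrt{\log n})\text{ for all large }n\}.$$

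\begin{thm}\label{escape}
Almost surely, $\Esc_b=\emptyset$ for all $b<1$, and $\dim\Esc_b=1-b^{-2}$ for all $b>1$.
\end{thm}

A \emph{steering} is a pair $(Z,\zeta)$ defined on the paths of one simple random walk. Here $Z$ is a nonnegative martingale with $Z_0=1$, and $\zeta$ is a stopping time, no later than the first zero of $Z$, such that $Z_n=Z_{n\wedge\zeta}$. A path \emph{survives} if $\zeta=\infty$. We write $\Q$ for the law whose density on the first $n$ steps is $Z_n$. Step $n$ is \emph{steered} unless the first $n-1$ steps guarantee that $Z_n=Z_{n-1}$. We write $Z_n(t)$ and $\zeta(t)$ for the values on the steps $X_1(t),X_2(t),\dots$.

The lower bounds in Theorems \ref{main} and \ref{avoid} will be deduced from the following statement.

\begin{thm}\label{key}
Let $A$ satisfy \eqref{thin} and let $0<\gamma<1/200$. There is a constant $C$ with the following property. For every $\delta>0$ and $N_0\ge3$ there are a site $x_0$ in the unique infinite component of $\Z^2\setminus A$, and steerings $(Z^V,\zeta^V)$ of the walk started at $x_0$, indexed by the admissible $V\subset\Z^2\setminus A$, such that:
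\begin{enumerate}
\item[(a)] Every unbounded path with $\zeta^V=\infty$ avoids $A$ and has recurrent set $V$.
\item[(b)] $Z^V_n=1$ for $n\le N_0$. For $n>N_0$, the steerings have at most $\log n$ different restrictions to the first $n$ steps.
\item[(c)] $\expe\sup_V Z^V_{\zeta^V}\one\{\zeta^V<\infty\}\le\delta$.
\item[(d)] For all $V$, $N\ge1$ and $0<t\le1$,
$$\expe\big[(Z^V_{4N}(0)-Z^V_{2N}(0))(Z^V_{4N}(t)-Z^V_{2N}(t))\big]\le Ct^{-5\gamma}e^{-\gamma\sqrt{\log N}/2}.$$
\end{enumerate}
\end{thm}

Logarithms are natural. The letters $C$ and $c$ denote positive constants that may change between occurrences. They may depend on the parameters fixed at the start of a proof, but not on $V$, on $t$, or on the starting level $k_0$ used in Section 3.

\section{Proof of Theorem \ref{key}}

We begin with general estimates. Next we build a Markov chain that avoids $A$ at small cost, and we use it to define the steering. The last subsection bounds the correlations.

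\subsection{Random Walk Lemmas}

We use the following standard facts about simple random walk \cite{LL}. We have $\prob(S_n=x)\le C/n$. A nonnegative harmonic function on $B(x,2r)$ varies by at most a constant factor on $B(x,r)$ (Harnack's inequality). The potential kernel $a$ vanishes at $0$, equals $1$ at the neighbours of $0$, is positive and harmonic off $0$, and satisfies
$$a(x)=\tfrac2\pi\log|x|+\mathrm{const}+O(|x|^{-2}).$$
In particular its increments at $x$ are $O(1/|x|)$.

\begin{lemma}\label{two}
For $0<t\le1$, $n,N,\rho\ge1$ and $x,y\in\Z^2$,
\begin{align}
\prob(S_n(0)=x,\ S_n(t)=y)&\le C/(tn^2),\label{local}\\
\prob(\exists n\ge N:\ S_n(0)\in B(x,\rho),\ S_n(t)\in B(y,\rho))&\le C\rho^2/(tN).\label{hit}
\end{align}
\end{lemma}

\begin{proof}
Condition on the number $k$ of the first $n$ steps that are redrawn by time $t$. Then $S_n(0)=\xi+\eta$ and $S_n(t)=\xi+\eta'$, where $\xi,\eta,\eta'$ are independent walks of lengths $n-k,k,k$. If $k\le n/2$, we ask first that $\eta-\eta'=x-y$ and then that $\xi=x-\eta$. If $k>n/2$, we condition on $\xi$. In both cases the probability is at most $C/(n(k+1))$. Since $\expe[1/(k+1)]\le1/(n(1-e^{-t}))$, we get \eqref{local}.

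After the first $n$ as in \eqref{hit}, Kolmogorov's inequality shows that with probability at least $1/2$ both walks stay in the concentric balls of radius $5\rho$ for $\lfloor\rho^2\rfloor$ steps. By \eqref{local}, the expected number of $n\ge N$ at which both are in these balls is at most $C\rho^4/(tN)$. This gives \eqref{hit}.
\end{proof}

The next lemma is the argument used for the claim in the last section of \cite{AH}.

\begin{lemma}\label{union}
If an event depends only on the first $n$ steps and has probability $p$, then it occurs at some $t\in[0,1]$ with probability at most $(n+1)p$. In particular, almost surely the walk is unbounded at every time.
\end{lemma}

\begin{proof}
It is enough to inspect time $0$ and the rings of the first $n$ clocks, of which there are $n$ on average. Given the clocks, the steps are independent and uniform at each of these times. For the last claim, the probability of staying in a fixed ball for $n$ steps decays exponentially in $n$.
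\end{proof}

Let $\G_n$ be generated by the processes $X_1(\cdot),\dots,X_n(\cdot)$. If $Z,Z'$ are steerings, then $Z_n(0)$ and $Z'_n(t)$ are $\G_n$-martingales. Their product has conditional increment zero at any step at which at most one of them is steered. Let $\Gamma$ be the event that both are steered at some common step in $(n_1,n_2]$. Stopping just before the first such step gives
\begin{align}
\expe\big[(Z_{n_2}(0)-Z_{n_1}(0))(Z'_{n_2}(t)-Z'_{n_1}(t))\big]
&=\expe[Z_{n_2}(0)Z'_{n_2}(t)]-\expe[Z_{n_1}(0)Z'_{n_1}(t)]\nonumber\\
&\le\expe[Z_{n_2}(0)Z'_{n_2}(t);\Gamma].\label{orth}
\end{align}

\subsection{A Walk That Avoids $A$}

By \eqref{thin}, $|A\cap B(r)|\le C(\log r)^{3/2}$ for $r\ge2$. Define
$$\psi(x)=\min\Big(1,\ \inf_{y\in A}\frac{a(x-y)}{\gamma\log(2+|y|)}\Big),$$
and let $\bar\psi(x)$ be the average of $\psi$ over the neighbours of $x$. The function $\psi$ vanishes exactly on $A$. Off $A$ it is a minimum of harmonic functions, so $\varphi=\log(\psi/\bar\psi)\ge0$ there.

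The \emph{$\psi$-walk} steps from $x$ to a neighbour $x'$ with probability $\psi(x')/(4\bar\psi(x))$. It is the network walk with conductances $\psi(x)\psi(x')$ and reversible measure $\pi=4\psi\bar\psi\le4$.

Let $U$ be the set of sites $x$ such that $\psi<1$ at $x$ or at a neighbour of $x$. Off $U$ the $\psi$-walk steps like simple random walk, and $\varphi=0$. For large $r$, the asymptotics of $a$ show that
\begin{equation}\label{cover}
U\cap B(r)\text{ is covered by balls of radius }Cr^{2\gamma}\text{ centred in }A\cap B(2r).
\end{equation}
In particular $|U\cap B(r)|\le r^{5\gamma}$.

Fix $\lambda>0$. For large $j$ choose $r_j\in[e^{\lambda j^2},2e^{\lambda j^2}]$ so that the annulus
$$H_j=\{x:\ \big||x|-r_j\big|\le r_j/j^4\}$$
misses $U$. This is possible because \eqref{cover} involves $O(j^3)$ balls, each of which excludes an interval of radii of length $O(e^{\lambda j^2}/j^4)$. The annulus $H_j$ is connected.

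The $j$th \emph{level} is $L_j=\{x:r_j<|x|\le r_j+1\}$. A \emph{move} from $L_j$ is a piece of path that starts in $L_j$ and ends on first reaching $L_{j+1}$ (\emph{up}) or $L_{j-1}$ (\emph{down}). Let $\alpha_j$ be the number of sites of $A$ between $L_{j-1}$ and $L_{j+1}$. Then \eqref{thin} gives
\begin{equation}\label{alpha}
\sum_j\alpha_j/j^3<\infty .
\end{equation}

\begin{lemma}\label{move}
For large $j$, a move of the $\psi$-walk from any $x\in L_j$ has the following properties.
\begin{enumerate}
\item The expected number of steps made from $U$ is at most $r_j^{6\gamma}$.
\item The expected sum of $\varphi$ along the move is at most $C\alpha_j/j$.
\item It goes up with probability $1/2+O(1/j)$.
\item Its expected length is at most $Cr_{j+1}^2$, and its length is less than $r_j^2/j^2$ with probability at most $C/j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the Green function of the $\psi$-walk killed on $L_{j-1}\cup L_{j+1}$. We first show that
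\begin{equation}\label{green}
G(x,z)\le Cj\,\pi(z)\qquad(z\in U),
\end{equation}
using the method of random paths (see \cite[Chapter 2]{LP}).

Let $z\in U$ be accessible from $x$ during the move. Put $f=G(\cdot,z)/\pi(z)$ and $s=r_j/(4j^4)$. On $B(x,2s)\subset H_j$ the function $f$ is harmonic for simple random walk, so $f\ge m:=cf(x)$ on $B(x,s)$. Let $v=\min(f,m)$, and let $\mathcal D$ be the Dirichlet form of the network. Then
$$\mathcal D(v,v)\le\mathcal D(v,f)=v(z)\le m .$$

Consider the rays from $x$ that make an angle at most $\pi/4$ with the outward direction. Follow each by a lattice path, within distance $2$, up to $L_{j+1}$. By \eqref{cover}, the directions whose path meets $U$ have measure at most $Cj^3r_{j+1}^{2\gamma}/s=o(1)$. Along every other path the conductances equal $1$, and $v$ drops from $m$ to $0$ outside $B(x,s/2)$. An edge at distance $d$ from $x$ is used by a set of directions of measure at most $C/d$. Averaging over directions and applying Cauchy--Schwarz gives
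$$m\le C\big(\mathcal D(v,v)\log(r_{j+1}/s)\big)^{1/2}\le C(mj)^{1/2}.$$
This proves \eqref{green}, and with it part 1.

For part 2, note that $\pi\varphi\le4(\psi-\bar\psi)$ off $A$. The sum of $\psi-\bar\psi$ over all sites between the two levels is zero, because $\psi=1$ near both levels. Its sum over the sites not in $A$ therefore equals the sum of $\bar\psi(y)$ over the $\alpha_j$ sites of $A$. Since $\bar\psi(y)\le1/(\gamma\log(2+|y|))\le C/j^2$, part 2 follows from \eqref{green}.

The processes $a(S_n)$, $|S_n|^2-n$ and $S_n$ have no drift off $U$. On $U$ their drifts per step are $O(1/r_{j-1})$, $O(r_{j+1})$ and $O(1)$. By part 1, the expected total drifts are $o(1)$, $O(r_{j+1}^2)$ and $O(r_j^{6\gamma})$. Optional stopping for the first two gives part 3 and the bound on the expected length. Finally, a move must travel a distance at least $r_j/2$. Apply Kolmogorov's inequality to the martingale part of $S_n$, and Markov's inequality to its drift, to get the last bound.
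\end{proof}

The rays join $H_j$ to $H_{j+1}$ outside $A$. So $\Z^2\setminus A$ has exactly one infinite component, and it contains all high levels.

\subsection{The Steering}

The parameter $\lambda\ge1$ will be chosen below. Let $\ell(k)$ be a nondecreasing integer sequence that tends to infinity and satisfies $|B(2r_{\ell(k)})|\le\log\log k$ for large $k$. We will slow it down further at the end of this subsection.

Take $k_0$ large and start at $x_0\in L_{k_0}$. \emph{Stage} $k$ lasts from the first visit to $L_k$ until the first visit to $L_{k+1}$. For each $p\ge0$, the stages $k\in[2^pk_0,2^{p+1}k_0)$ form an \emph{epoch}. A \emph{forced move} is a move of the $\psi$-walk conditioned to go in a prescribed direction. In stage $k$ the steered walk obeys three rules.
\begin{enumerate}
\item From $L_k$ and $L_{k-1}$ it makes moves of the $\psi$-walk.
\item From $L_{k-2}$ it is forced up.
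\item The first application of rule 2 in each epoch is replaced by a \emph{dive}. With $\ell=\ell(k)$, the walk is forced down, one level at a time, to $L_\ell$. It then makes a \emph{tour}: a predetermined closed path in $H_\ell\cup(V\cap B(r_\ell))$ that visits every site of this set. It is then forced up, one level at a time, to $L_{k-1}$.
\end{enumerate}
The set being toured misses $A$, and it is connected because $V$ is admissible. Going around a spanning tree gives a tour of at most $2\log\log k$ steps. A step is \emph{forced} if it belongs to a forced move or to a tour. Forced steps of stage $k$ are made from $B(r_{k-1}+1)$.

The likelihood ratio of this walk with respect to simple random walk is $Z=WY$, where $W$ and $Y$ are the following products over steps.
\begin{itemize}
\item Each step $n$ of a move multiplies $W$ by $\psi(S_n)/\bar\psi(S_{n-1})$.
\item Each step $n$ of a forced move multiplies $Y$ by $h(S_n)/h(S_{n-1})$. Here $h$ is the probability that the $\psi$-walk ends the move in the prescribed direction, and $h=0$ on $A$.
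\item Each step of a tour multiplies $Y$ by $4$ if it is the prescribed step, and by $0$ otherwise.
\end{itemize}
Both $W$ and $Z$ are martingales for simple random walk.

Let $K_n$ be the sum of $\varphi(S_{l-1})$ over the steps $l\le n$ that belong to moves. Let $M_n$ be the number of forced moves begun, plus the number of tour steps made, within the first $n$ steps. The product defining $W$ telescopes, and $h\ge1/3$ at the start of a move. Hence $W_n\le e^{K_n}$ and $Y_n\le4^{M_n}$.

We stop if $Z$ reaches zero. We also stop just before the first step $n$ at which one of the following conditions fails. Each is determined by the first $n-1$ steps.
\begin{enumerate}
\item[(S1)] $M_n\le\gamma\sqrt{\log n}/8$.
\item[(S2)] $K_n\le\gamma\log n$.
\item[(S3)] At most $n^{1/4}$ of the first $n$ steps are made from $U$.
\item[(S4)] If step $n$ is forced, then $|S_{n-1}|\le\sqrt n\,e^{-\sqrt{\log n}}$.
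\item[(S5)] Every epoch completed before step $n$ contained a dive.
\end{enumerate}
This defines $\zeta$. From now on $W$, $Y$ and $Z$ are stopped at $\zeta$, so that
\begin{equation}\label{bounds}
W_n\le n^\gamma,\qquad Y_n\le e^{\gamma\sqrt{\log n}/5}.
\end{equation}

\begin{proof}[Proof of (a) and (b)]
A surviving path has $Z_n>0$ for all $n$, so it avoids $A$ and obeys the rules. If it is unbounded, it completes every stage, and by (S5) it dives infinitely often. Each site of $V$ belongs to all late tours. In stage $k$ the path visits no site of $B(r_{\ell(k)-1})\setminus V$. This proves (a).

Let $N_*=\lfloor\sqrt{r_{k_0}}\rfloor$, which exceeds $N_0$ if $k_0$ is large. Up to step $N_*$ the walk stays in $H_{k_0}$, so it is neither steered nor stopped. For $n\ge N_*$ we have $|S_n|\le3n^2$. Up to the end of stage $k$ the construction depends on $V$ only through $V\cap B(r_{\ell(k)})$, which has at most $\log k$ possible values. Since the stage at step $n\ge N_*$ is at most $n$, this proves (b).
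\end{proof}

\begin{lemma}\label{stop}
Let $N_i=2^{2^i}$ for $i\ge1$. If $\lambda$ is large enough, then $\Q(N_i\le\zeta<N_{i+1})\le\epsilon_i$, where $(\epsilon_i)$ is a summable sequence that does not depend on $V$, $k_0$ or $\ell(\cdot)$.
\end{lemma}

\begin{proof}
Put $N=N_i$. We may assume that $N^2>N_*$. Let $k=k(i)$ be the largest index with $r_k\le3N^4$. All steps up to $N^2$ belong to stages at most $k$. Moreover $k\le3\sqrt{(\log N)/\lambda}$ and $k\asymp2^{i/2}$. We bound the probability that the walk following rules 1--3 first violates a condition at a step in $(N,N^2]$.

Count a dive as a single upward move. At the start of any move, the current stage ends within three moves with conditional probability at least $1/9$. So the number of moves per stage has a geometric tail with absolute constants. The dives up to stage $k$ contain at most $9k$ moves and tour steps in total. Each dive has at most two moves from each level. Hence the expected number of moves from $L_j$ up to stage $k$ is at most $C(1+\log(k/j))$. The expectation bounds of Lemma \ref{move} hold for forced moves with an extra factor $3$.

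\emph{(S1).} By Chernoff's bound there is an absolute constant $C_1$ such that $M_{N^2}\le C_1k$ with probability at least $1-e^{-k}$. We fix $\lambda\ge1$ with $3C_1/\sqrt\lambda\le\gamma/8$. Then (S1) fails with probability at most $e^{-k}$.

\emph{(S2).} By Lemma \ref{move}(2) and Markov's inequality, the failure probability is at most
$$Ck^{-2}\sum_{j\le k}(1+\log(k/j))\,\alpha_j/j .$$
Since $k(i)$ grows geometrically, the sum of this over $i$ is at most $C\sum_j\alpha_j/j^3$. This is finite by \eqref{alpha}.

\emph{(S3).} By Lemma \ref{move}(1), the expected number of steps from $U$ is at most $Ck^2r_k^{6\gamma}\le CN^{1/8}$. So the failure probability is at most $CN^{-1/8}$.

\emph{(S4).} Suppose that it fails at step $n>N$, in stage $k'$. Then
$$r_{k'-1}+1>\sqrt n\,e^{-\sqrt{\log n}}\ge N^{1/3},$$
so $k'\ge ck$. Also $n<r_{k'}^2/k'^2$. Indeed, otherwise
$$\sqrt n\,e^{-\sqrt{\log n}}\ge c\,r_{k'}e^{-\sqrt{2\lambda}\,k'}/k'>r_{k'-1}+1,$$
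because $2\lambda>\sqrt{2\lambda}$. So the first move of stage $k'$, which is not forced, was shorter than $r_{k'}^2/k'^2$. By Lemma \ref{move}(4), the failure probability is at most $\sum_{k'\ge ck}C/k'^2\le C/k$.

\emph{(S5).} The expected number of steps needed to reach a level $L_j$, $j>k_0$, is at most $r_j^3$. Apply this to the largest $j$ with $r_j\le N^{1/4}$. Except with probability $CN^{-1/4}$, the stage at step $N$ is at least $ck$. In each stage the first two moves both go down with conditional probability at least $1/9$. An epoch that ends at $L_{k'}$ has $k'/2$ stages, so it contains no dive with probability at most $(8/9)^{k'/2}$. The failure probability is thus at most $CN^{-1/4}+Ce^{-ck}$.

All five bounds are summable in $i$.
\end{proof}

\begin{proof}[Proof of (c)]
Choose $m_i\uparrow\infty$ with $\sum m_i\epsilon_i<\infty$. Let $\ell(\cdot)$ grow so slowly that $2^{|B(r_{\ell(k(i))})|}\le m_i$ for large $i$. Then at most $m_i$ of the steerings differ within the first $N_{i+1}$ steps. For each of them,
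$$\expe[Z_\zeta;\ N_i\le\zeta<N_{i+1}]=\Q(N_i\le\zeta<N_{i+1})\le\epsilon_i .$$
So the expectation in (c) is at most $\sum_{i:\,N_{i+1}>N_*}m_i\epsilon_i$. This is less than $\delta$ when $k_0$ is large.
\end{proof}

\subsection{The Correlation Estimate}

\begin{proof}[Proof of (d)]
Put $\Pi_n=W_n(0)W_n(t)$. The martingale $W$ is steered at step $n$ only if $S_{n-1}\in U\cap B(3n^2)$, a set of at most $Cn^{10\gamma}$ sites. By \eqref{local}, both copies of $W$ are steered at step $n$ with probability at most $Cn^{20\gamma-2}/t$. So \eqref{orth} and \eqref{bounds} give
$$\expe\Pi_n-\expe\Pi_{n-1}\le Cn^{22\gamma-2}/t .$$
The sum of the right side over $n>t^{-2}$ is bounded, and $\Pi_n\le t^{-4\gamma}$ for $n\le t^{-2}$. Hence
\begin{equation}\label{Pi}
\expe\Pi_n\le Ct^{-4\gamma}\qquad\text{for all }n .
\end{equation}

We may assume that $4N>N_*$. Let $\Gamma$ be the event that $Z(0)$ and $Z(t)$ are steered at a common step in $(2N,4N]$. By \eqref{orth} and \eqref{bounds}, the left side of (d) is at most
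\begin{equation}\label{reduce}
Ce^{2\gamma\sqrt{\log N}/5}\,\expe[\Pi_{4N};\Gamma].
\end{equation}
Let $\Gamma'$ be the event that $W(0)$ and $W(t)$ are steered at a common step in $(N,4N]$. The bounds above give
$$\expe[\Pi_{4N};\Gamma']\le CN^{22\gamma-1}/t\le CN^{-1/2}/t .$$

Given $\G_N$, define a law $\widetilde\prob$ for the next $3N$ pairs of steps as follows. If exactly one of $W(0),W(t)$ is steered at step $n$, multiply the law of $(X_n(0),X_n(t))$ by its ratio $W_n/W_{n-1}$, which has mean one. Otherwise leave that law unchanged. Off $\Gamma'$ the density of $\widetilde\prob$ is $\Pi_{4N}/\Pi_N$. Therefore
$$\expe[\Pi_{4N};\Gamma\setminus\Gamma']\le\expe\big[\Pi_N\widetilde\prob(\Gamma)\big].$$

By (S3), at most $2(4N)^{1/4}$ pairs of steps have a modified law. Replace each of them by an independent pair with the unmodified law. This couples the two walks under $\widetilde\prob$ with an ordinary pair of walks at times $0$ and $t$, to within distance $CN^{1/4}$.

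By (S4) and \eqref{cover}, every steered step in $(2N,4N]$ is made within distance $\rho=C\sqrt Ne^{-\sqrt{\log N}}$ of the set $\{0\}\cup(A\cap B(CN^2))$. This set has at most $C(\log N)^{3/2}$ points. On $\Gamma$, both ordinary walks are therefore within $2\rho$ of it at a common step $n\ge2N$. Applying \eqref{hit} to the steps after $N$ gives
$$\widetilde\prob(\Gamma)\le C(\log N)^3\rho^2/(tN)\le Ce^{-\sqrt{\log N}}/t .$$
Combining these estimates with \eqref{Pi},
$$\expe[\Pi_{4N};\Gamma]\le Ct^{-4\gamma}\min\big(1,e^{-\sqrt{\log N}}/t\big)\le Ct^{-5\gamma}e^{-\gamma\sqrt{\log N}} .$$
Substituting in \eqref{reduce} proves (d).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{avoid}(1)}

Fix $0<\beta<1$ and a compact interval $I$ of length at most $1$. For a signed measure $\mu$ on $I$ with bounded density, put
$$\|\mu\|^2=\iint(1+|s-t|^{-\beta})\,\mu(ds)\mu(dt).$$
The kernel $|s-t|^{-\beta}$ is positive definite. So $\|\cdot\|$ is a norm, and $|\mu(I)|\le\|\mu\|$.

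\begin{lemma}\label{frost}
Let $(Z,\zeta)$ be a steering and $T_n=\{t\in I:\zeta(t)>n\}$. Suppose that along a subsequence the sets $T_n$ carry positive measures with masses bounded below and norms bounded above. Then $\dim\{t\in I:\zeta(t)=\infty\}\ge\beta$.
\end{lemma}

\begin{proof}
A subsequential weak limit is a nonzero measure of finite $\beta$-energy on $\bigcap\overline{T_n}$. By Frostman's criterion this set has dimension at least $\beta$. The boundary of $T_n$ consists of rings of the clocks and endpoints of $I$. So $\bigcap\overline{T_n}$ and $\bigcap T_n$ differ by a countable set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}(1)]
Choose $\gamma<1/200$ with $\beta+5\gamma<1$, and apply Theorem \ref{key} with $\delta=1/16$. Let $\mu^V_n$ be the measure $Z^V_n(t)\,dt$ on $I$. By (d) and stationarity,
$$\expe\|\mu^V_{2^{i+1}}-\mu^V_{2^i}\|^2\le Ce^{-c\sqrt i}.$$
Put $\Delta=\sum_i\sup_V\|\mu^V_{2^{i+1}}-\mu^V_{2^i}\|$. By (b),
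$$\expe\Delta\le C\sum_{i:\,2^{i+1}>N_0}(ie^{-c\sqrt i})^{1/2}.$$
We choose $N_0$ so that this is at most $|I|/16$. By (c) and Markov's inequality, with probability at least $1/2$ we have both
$$\Delta\le|I|/4\qquad\text{and}\qquad\int_I\sup_VZ^V_{\zeta^V}(t)\one\{\zeta^V(t)<\infty\}\,dt\le|I|/4 .$$

Suppose that this happens. For every $V$ and every dyadic $n$, the measure $\mu_n^V$ is within $|I|/4$ of Lebesgue measure in norm. Its restriction to $\{\zeta^V>n\}$ therefore has bounded norm and mass at least $|I|/2$. Lemma \ref{frost}, Lemma \ref{union} and (a) now show the following, for all $V$ at once: the times in $I$ at which $x_0+S(t)$ avoids $A$ and has recurrent set $V$ form a set of dimension at least $\beta$.

Fix a path from $0$ to $x_0$, avoiding $A$ if possible. With positive probability the initial steps follow this path throughout $I$. The remaining steps form an independent dynamical random walk, to which we apply the previous paragraph. We obtain an event $\Omega$ of positive probability on which all the sets in Theorem \ref{avoid}(1) have dimension at least $\beta$.

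Permuting finitely many of the processes $X_i(\cdot)$ changes only finitely many positions of the walk, so it does not change these sets. By the Hewitt--Savage law, the union of the images of $\Omega$ under finite permutations has probability one. Now let $\beta\uparrow1$, and let $I$ range over intervals with rational endpoints.

If the origin is in the infinite component of $\Z^2\setminus A$, then the times produced on $\Omega$ have no visit to $A$ at all. By ergodicity, some integer time shift of $\Omega$ occurs almost surely. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $R(t)$ has a finite component. The outer boundary of that component is visited only finitely often, so the walk at time $t$ is bounded. Lemma \ref{union} excludes this. The rest is Theorem \ref{avoid}(1) with $A=\emptyset$.
\end{proof}

\section{Proof of Theorems \ref{escape} and \ref{avoid}(2)}

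By monotonicity in $b$, it is enough to prove Theorem \ref{escape} for each fixed $b$.

\subsection{The Lower Bound on $\dim\Esc_b$}

Let $b>1$. We use the levels, moves and stages of Section 3, with $A=\emptyset$ and $r_j=e^{\lambda j^2}$. Here $m$ is a large integer and $\lambda$ is defined by $\sqrt{2\lambda}\,(m+9)=b$. A move from $L_{k-d}$ in stage $k$ has \emph{depth} $d$. Instead of forcing moves, we now bias them gradually. Put
$$\sigma_d=1\quad(d\le7),\qquad\sigma_{7+i}=1-(i/m)^2\quad(0\le i\le m),\qquad q_d=\frac{\sigma_{d+1}}{\sigma_{d-1}+\sigma_{d+1}} .$$

The walk starts at the origin and is not steered until it reaches $L_{k_0}$. After that, a move of depth $d\in[7,m+6]$ in stage $k$ is biased to go down with probability $q=\max(q_d,k^{-2})$. Other moves are not steered. Explicitly, suppose that the move starts at $x\in L_j$, and let $p(z)$ be the probability that simple random walk from $z$ ends it upward. The move contributes to $Z_n$ the factor
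\begin{equation}\label{factor}
q\,\frac{1-p(S_n)}{1-p(x)}+(1-q)\frac{p(S_n)}{p(x)}\ \in\ [k^{-2},3],
\end{equation}
which is frozen when the move ends. Optional stopping for $a$ shows that $p$ is an affine function of $a$, with bounded slope, up to an error $O(1/r_{j-1})$. So \eqref{factor} changes by $O(1/r_{j-1})$ per step.

We stop if, in some stage $k$, one of the following happens.
\begin{enumerate}
\item[(E1)] The walk reaches $L_{k-m-7}$.
\item[(E2)] More than $\sqrt k$ moves are begun, or the first move is shorter than $r_k^2/k^2$, or the stage has not ended by step $k^2r_{k+1}^2$.
\end{enumerate}
The number of moves in a stage has a uniformly exponential tail. Together with Lemma \ref{move}(4), this shows that (E1) and (E2) have $\Q$-probability $O(k^{-2})$ in stage $k$. Fix $k_0$ so that their total probability is at most $1/4$.

A surviving path satisfies the inequality defining $\Esc_b$. Indeed, the function $\sqrt n\,e^{-b\sqrt{\log n}}$ is eventually increasing, so in a late stage $k$,
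$$\sqrt n\,e^{-b\sqrt{\log n}}\le k\,r_{k+1}e^{-2\lambda(m+9)k}\le r_{k-m-7}\le|S_n| .$$

We next compute the cost of the bias. As $k\to\infty$, uniformly in the past, the transition probabilities of the depth in stage $k$ converge to those of the chain with conductance $\sigma_d\sigma_{d+1}$ on the edge $(d,d+1)$. This chain starts at $0$ and is killed at $-1$, so its expected number of visits to $d$ is $\sigma_d(\sigma_{d-1}+\sigma_{d+1})$.

Let $Z^{(d)}$ be the product of the factors of depth $d$. Under $\Q$, the increments of $\log Z^{(d)}$ over stages have bounded second moments. Their conditional means are at most $\kappa_d+o(1)$, where
$$\kappa_d=\sigma_d(\sigma_{d-1}+\sigma_{d+1})\big(q_d\log(2q_d)+(1-q_d)\log(2-2q_d)\big).$$
Fix $\epsilon>0$. By the strong law for martingale differences, we can choose $C_0$ so that the following additional stopping rule is invoked with $\Q$-probability at most $1/4$.
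\begin{enumerate}
\item[(E3)] For some $d$ and $k$, $Z^{(d)}$ exceeds $C_0e^{(\kappa_d+\epsilon)k}$ during stage $k$.
\end{enumerate}
Thus $\Q(\zeta=\infty)\ge1/2$. Put
$$\theta=\sum_{d=7}^{m+6}\frac{\kappa_d+\epsilon}{4\lambda(d-6)} .$$

For $d=7+i$ and $z=1-2q_d$, the last factor in $\kappa_d$ is $z^2/2+O(z^4)$. We also have
$$0\le\sigma_{d-1}-\sigma_{d+1}\le\frac{4(i+1)}{m^2},\qquad\sigma_{d-1}+\sigma_{d+1}\ge2\sigma_d\Big(1-\frac1m\Big),\qquad z\le\frac C{m-i},$$
with an absolute constant $C$. Hence $\kappa_d\le4(i+1)^2m^{-4}\big(1+O(m^{-1}+(m-i)^{-2})\big)$, and so
$$\sum_d\frac{\kappa_d}{d-6}\le\frac{2+O(1/m)}{m^2}.$$
Taking $m$ large and then $\epsilon$ small makes $\theta$ smaller than any given number above $b^{-2}$.

\begin{lemma}\label{sharp}
For all $n$ and $0<t\le1$, $\ \expe[Z_n(0)Z_n(t);\ \zeta(0)>n]\le Ct^{-\theta}$.
\end{lemma}

\begin{proof}
Call a biased move of depth $d$ in stage $k$ \emph{coarse} if $4\lambda k(d-6)\le\log(1/t)$, and \emph{fine} otherwise. On $\{\zeta>n\}$, the product of the coarse factors is at most $Ct^{-\theta}$, by (E3). Let $Z^*$ be the product of the fine factors, which is a martingale. It remains to bound the expectation of $\Pi_n=Z^*_n(0)Z_n(t)$ by a constant.

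By (E2), steered steps of stage $k$ have indices between $r_k^2/k^2$ and $k^2r_{k+1}^2+1$. So all steered steps in $(N,4N]$ belong to stages $k-1$ and $k$, for a deterministic $k\asymp\sqrt{\log N}$. By \eqref{factor} and (E2), a step $n\in(N,4N]$ of a move from $L_j$ satisfies
$$|Z_n-Z_{n-1}|\le e^{C\sqrt k}Z_N/r_{j-1},$$
and the same holds for $Z^*$.

Now $\expe\Pi_{4N}-\expe\Pi_{2N}$ is the sum over $n\in(2N,4N]$ of the expected product of the increments of $Z^*(0)$ and $Z(t)$ at step $n$. Suppose that at step $n$ the first walk is in a fine move of depth $d$ from $L_j$, and the second is in a move from $L_{j'}$. There are boundedly many possibilities for $(d,j,j')$. The walks must be in $B(r_{j+1})$ and $B(r_{j'+1})$ after step $n-1$. By \eqref{local} and the one-walk bound, this has conditional probability, given $\G_N$, at most
$$C\,\frac{r_{j+1}^2}{N}\min\Big(1,\frac{r_{j'+1}^2}{tN}\Big)\le C\,\frac{r_{j+1}^2r_{j'+1}}{N\sqrt{tN}} .$$
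After summing over $n$, this case contributes at most
$$e^{C\sqrt k}\cdot\frac{r_{j+1}}{r_{j-1}}\cdot\frac{r_{j'+1}}{r_{j'-1}}\cdot\frac{r_{j+1}}{\sqrt N}\cdot t^{-1/2}\,\expe\Pi_N .$$
The first two ratios are at most $e^{4\lambda k}$ each. The third is at most $Cke^{-2\lambda k(d-1)}$, by (E2). Since the move is fine, $t^{-1/2}\le e^{2\lambda k(d-6)}$. Therefore
$$\expe\Pi_{4N}\le\expe\Pi_{2N}+e^{C\sqrt k-2\lambda k}\,\expe\Pi_N .$$
The coefficients are summable over dyadic $N$, so $\expe\Pi_N$ is bounded along dyadic $N$. The same estimate applies to partial sums over $n$, which covers all other indices.
\end{proof}

Let $0<\beta<1-\theta$, and let $\mu_n$ be the measure $Z_n(t)\one\{\zeta(t)>n\}\,dt$ on $[0,1]$. Its expected mass is at least $1/2$. By Lemma \ref{sharp}, $\expe\|\mu_n\|^2\le C$. The Paley--Zygmund and Markov inequalities give constants $c,C'$ such that, for each $n$, with probability at least $c$ the mass is at least $1/4$ and the norm is at most $C'$. With probability at least $c$ this happens for infinitely many $n$, and then $\dim\Esc_b\ge\beta$ by Lemma \ref{frost}. The Hewitt--Savage law makes this almost sure. Hence $\dim\Esc_b\ge1-b^{-2}$.

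\subsection{Estimates That Hold At All Times}

From now on we may restrict attention to $t\in[0,1]$.

\begin{lemma}\label{mod}
For $p\ge2$ and $1/N\le\epsilon\le1$,
\begin{equation}\label{modulus}
\expe\sup_{t\le\epsilon}\max_{n\le N}|S_n(t)-S_n(0)|^p\le C_p(\epsilon N)^{p/2}.
\end{equation}
Moreover, almost surely, for all large $N$ and all $t\in[0,1]$,
\begin{equation}\label{crude}
|S_N(t)|\le\sqrt N\log N,\qquad\sum_{n\le N}(1+|S_n(t)|)^{-2}\le(\log N)^4 .
\end{equation}
\end{lemma}

\begin{proof}
For each $n$, $e^tS_n(t)-S_n(0)$ is a martingale in $t$. So the maximum of its norm over $n\le N$ is a submartingale. Apply Doob's inequality in $t$, then Doob's inequality in $n$, and then Rosenthal's inequality to the independent centred variables $e^\epsilon X_i(\epsilon)-X_i(0)$. Their second and $p$th moments are $O(\epsilon)$. This proves \eqref{modulus} with $e^tS_n(t)$ in place of $S_n(t)$. Removing the factor $e^t$ costs $O(\epsilon\sqrt N)$ in $L^p$.

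The first bound in \eqref{crude} follows by taking $\epsilon=1$ and applying the Borel--Cantelli lemma along dyadic $N$. The sum in \eqref{crude} has terms at most $1$, and has mean at most $C(\log N)^2$ from every starting point. By the Markov property it exceeds $(\log N)^4$ with probability at most $Ce^{-c(\log N)^2}$. Now use Lemma \ref{union}.
\end{proof}

Let $D_n=\log(\sqrt n/|S_n|)$. For a smooth compactly supported function $f$, a number $g\ge1$ and an interval $J$ of integers, define
$$\Lambda(f,g,J)=\sum_{n\in J}\left(\frac{f(D_n/g)}{2gn}+\frac{(f'-f^2)(D_n/g)}{4g^2|S_n|^2}\right).$$
Terms with $S_n=0$ are zero.

\begin{lemma}\label{covering}
Let $h_j$ grow geometrically. Let $\Lambda_j$ be a sum of boundedly many terms $\Lambda(f,g,J)$ with disjoint intervals $J$. Assume that $f$ belongs to a fixed finite family, that $g\asymp h_j$, that $\log n\asymp h_j^2$ on $J$, and that $f(x/g)=0$ for $x\ge h_j$. Then almost surely the set
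$$\{t\in[0,1]:\ \Lambda_j(t)\ge2\theta h_j\text{ for infinitely many }j\}$$
has dimension at most $1-\theta$ if $0<\theta\le1$, and is empty if $\theta>1$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a primitive of $f$, and put
$$\Psi(n,x)=\exp\big(-\Phi(g^{-1}\log(\sqrt n/|x|))\big).$$
This function is bounded above and below by positive constants. For $n\in J$ and large $j$, it is constant in the region $|x|\le n^{0.4}$. The $n$th term of $\Lambda(f,g,J)$ is the value of $-(\partial_n\Psi+\frac14\Delta_x\Psi)/\Psi$ at $(n,S_n)$. Call this term $\xi_n$; it is $O(n^{-0.8})$. Taylor's formula gives
$$\expe[e^{\xi_n}\Psi(n+1,S_{n+1})\mid S_0,\dots,S_n]=\Psi(n,S_n)(1+O(n^{-1.2})).$$
So the conditional expectation of $e^{\Lambda(f,g,J)}$, given the path up to the beginning of $J$, is bounded. Hence $\expe e^{\Lambda_j}\le C$.

Fix $\eta>0$, write $h=h_j$, and cover $[0,1]$ by $O(1/\epsilon)$ intervals of length $\epsilon=e^{-2(1+2\eta)h}$. Apply \eqref{modulus}, with $p$ large, to each of these intervals and to the $O(h^2)$ relevant dyadic values of $N$. By the Borel--Cantelli lemma, almost surely for large $j$,
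$$|S_n(t)-S_n(s)|\le\sqrt n\,e^{-(1+\eta)h}$$
whenever $t$ lies in the interval with left endpoint $s$ and $n$ occurs in $\Lambda_j$.

If $D_n(s)$ and $D_n(t)$ both exceed $h$, then both $n$th terms vanish. Otherwise $|S_n(s)|/|S_n(t)|=1+O(e^{-\eta h})$, and the two terms differ by at most $Ce^{-\eta h}(n^{-1}+|S_n(t)|^{-2})$. By \eqref{crude},
$$|\Lambda_j(t)-\Lambda_j(s)|\le Ch^8e^{-\eta h}\le1 .$$

The set in the lemma is therefore covered infinitely often by the intervals with $\Lambda_j(s)\ge2\theta h_j-1$. For each $j$, the expected number of these is at most $Ce^{2(1+2\eta-\theta)h_j}$. The first moment bound on Hausdorff measure, with $\eta\downarrow0$, finishes the proof.
\end{proof}

\subsection{The Upper Bound on $\dim\Esc_b$}

Fix $q>1$ and let $J_i=\{n:q^{i-1}<b\sqrt{\log n}\le q^i\}$. Then
$$\sum_{n\in J_i}\frac1n=\frac{q^{2i}(1-q^{-2})}{b^2}+o(1).$$
Let $t\in\Esc_b$. By \eqref{crude}, for large $i$ and $n\in J_i$ we have $-o(1)\le D_n/q^i\le1$.

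We first need a rough bound. Take $f(y)=1/(4-2y)$ on $[-1,1]$, with support in $[-2,2]$. On $[-1,1]$ we have $f\ge0$ and $f'-f^2\ge1/36$. Lemma \ref{covering} with $\theta=2$ and $h_i=2q^i$ gives $\sum_{n\in J_i}|S_n|^{-2}\le Cq^{3i}$ for large $i$. Consequently, for any fixed $f$,
\begin{equation}\label{apriori}
|\Lambda(f,q^i,J_i)|=O(q^i)\qquad(t\in\Esc_b).
\end{equation}

Now fix a large integer $L$ and a small $\delta>0$. For $|l|\le L$ let $\chi_l$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,q^l]$ and to $0$ on $[q^{l+1},\infty)$. Put
$$w=\sum_{|l|\le L}q^{-l}\chi_l,\qquad F(y)=\Big(\delta+\int_y^1\frac{dz}{w(z)}\Big)^{-1}.$$
Choose a smooth compactly supported $f$ equal to $F/w$ on $[-1,1]$, and let $f_l=f\chi_l$. Since $F'=F^2/w$ and $\chi_l^2\le\chi_l$, on $[-1,1]$ we have
$$\sum_lq^{-l}f_l=F,\qquad\sum_lq^{-l}(f_l'-f_l^2)\ge F'-f^2w=0 .$$
As $F$ is increasing and continuous, every $t\in\Esc_b$ satisfies
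\begin{equation}\label{average}
\sum_lq^{-i-l}\Lambda(f_l,q^i,J_i)\ge\frac{F(0)(1-q^{-2})}{2b^2}-o(1).
\end{equation}

Set $\Lambda_j=\sum_l\Lambda(f_l,q^{j-l},J_{j-l})$ and $h_j=q^{j+1}$. These satisfy the hypotheses of Lemma \ref{covering}. Sum \eqref{average} over $i\le n$. By \eqref{apriori}, the left side differs from $\sum_{j\le n}q^{-j}\Lambda_j$ by $O(1)$. Thus
$$\limsup_j\frac{\Lambda_j(t)}{h_j}\ge\frac{F(0)(1-q^{-2})}{2qb^2}\qquad(t\in\Esc_b).$$

For $0<z\le1$ we have $w(z)\ge1$, and $w(z)\ge\sum q^{-l}$, where the sum is over $|l|\le L$ with $q^l\ge z$. As $L\to\infty$ this sum increases to at least $1/((q-1)z)$. So by taking $L$ large and $\delta$ small we can make $F(0)$ larger than any given number below $2/(q-1)$. The lower bound on the $\limsup$ then approaches $(q+1)/(q^3b^2)$, which tends to $2/b^2$ as $q\downarrow1$.

Hence, for every $\theta<b^{-2}$, the set $\Esc_b\cap[0,1]$ is almost surely contained in a set of the kind considered in Lemma \ref{covering}. So it is empty if $b<1$, and has dimension at most $1-b^{-2}$ if $b\ge1$. This completes the proof of Theorem \ref{escape}. \qed

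\subsection{A Sparse Set That Cannot Be Avoided}

\begin{proof}[Proof of Theorem \ref{avoid}(2)]
Let $M$ be a large constant. For all large $k$ let $A_k$ consist of $\lceil M\sqrt k\rceil$ sites spread as evenly as possible along the segment $[e^k,2e^k]\times\{0\}$. Put $A=\bigcup A_k$. Then $|A\cap B(r)|=O((\log r)^{3/2})$. The constants below do not depend on $M$.

Let $N=\lceil\exp(4^j)\rceil$, $u=\log N$ and $J=[N^{3/4},N)\cap\Z$. Define
$$T=\sum_{n\in J}\tau_n,\qquad\tau_n=\max(|S_n|,N^{1/4})^{-2}.$$
We first show that almost surely, for all large $j$ and all $t\in[0,1]$,
\begin{equation}\label{long}
T(t)\ge c_0u^{3/2}.
\end{equation}

Take $g=\sqrt u/8$. Let $0\le f\le1$ be smooth, equal to $1$ on $[-1/2,1/2]$, and supported in $[-1,1]$. We claim that the $n$th term of $\Lambda(f,g,J)$ is at least $1/(2gn)-C\tau_n/g^2$. Its second part is at least $-C\tau_n/g^2$, since it vanishes unless $|S_n|\ge N^{1/4}$. By \eqref{crude}, $D_n\ge-g/2$. If $D_n\le g/2$, the first part equals $1/(2gn)$. If $D_n>g/2$, the first part is nonnegative and $\tau_n\ge g/n$. This proves the claim. Summing over $J$ gives
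$$\Lambda(f,g,J)\ge8g-o(1)-CT/g^2 .$$
By Lemma \ref{covering} with $\theta=2$ and $h_j=g$, the left side is eventually at most $4g$ for all $t$. This proves \eqref{long}.

Now fix a time, and cut the walk into pieces, starting at the first step of $J$. If a piece starts at $x$, let $k$ be the least integer with $e^k\ge\max(|x|,N^{1/4})$. The piece ends on leaving
$$\{z:\ |z|<e^{k+1},\ \max(|z|,N^{1/4})>e^{k-2}\}.$$
For pieces that start in $J$ we have $u/4\le k\le u+1$. The sum $\xi$ of the $\tau_n$ over the piece is at most $Ce^{-2k}$ times its length, so $\xi$ has a uniformly exponential tail.

Let $G$ be the Green function of this disc or annulus. The standard estimates \cite{LL} give
$$G(x,y)\ge c,\qquad G(y,y')\le C\log\frac{Ce^k}{1+|y-y'|}\qquad(y,y'\in A_k).$$
The expected number of visits to $A_k$ is thus at least $cM\sqrt k$ from $x$. From any site of $A_k$ it is at most $C(k+M\sqrt k\log k)\le2Ck$, for large $k$. So the piece visits $A$ with probability at least $cM/\sqrt u$.

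Put $s=c_1M/\sqrt u$, where $c_1$ is a small constant. For large $j$ we have $\expe e^{s\xi}\le2$ and
$$\expe[e^{s\xi};\text{ the piece misses }A]\le1+Cs-cM/\sqrt u\le1 .$$
At most $N$ pieces start in $J$. Summing over the index of the last one and using the strong Markov property,
$$\expe[e^{sT};\ S_n\notin A\text{ for all }n\in J]\le2N .$$
Hence the event that $T\ge c_0u^{3/2}$ and the walk misses $A$ throughout $J$ has probability at most $2N^{1-c_0c_1M}$. Choose $M$ with $c_0c_1M\ge3$. By Lemma \ref{union}, the Borel--Cantelli lemma and \eqref{long}, almost surely for all large $j$ the walk at every time $t\in[0,1]$ visits $A$ during $J$.
\end{proof}

\subsection{Borderline Cases}

Theorem \ref{main} is a complete classification. The other two theorems each leave a critical case undecided.

\begin{enumerate}
\item We have shown that $\Esc_1$ has dimension zero, but not whether it is empty.
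\item Condition \eqref{thin} holds whenever $|A\cap B(r)|=O\big((\log r)^{3/2}(\log\log r)^{-1-\epsilon}\big)$ for some $\epsilon>0$. So the two parts of Theorem \ref{avoid} differ only by a power of $\log\log r$. Can every set with $|A\cap B(r)|=o((\log r)^{3/2})$ be avoided at some time?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AH} G. Amir and C. Hoffman. A special set of exceptional times for dynamical random walk on $\Z^2$. \emph{Electron. J. Probab.} 13 (2008), 1927--1951. arXiv:math/0609267.

\bibitem{BHPS} I. Benjamini, O. H\"aggstr\"om, Y. Peres and J. E. Steif. Which properties of a random sequence are dynamically sensitive? \emph{Ann. Probab.} 31 (2003), 1--34.

\bibitem{H} C. Hoffman. Recurrence of simple random walk on $\Z^2$ is dynamically sensitive. \emph{ALEA} 1 (2006), 35--45.

\bibitem{K} J.-P. Kahane. Positive martingales and random measures. \emph{Chinese Ann. Math. Ser. B} 8 (1987), 1--12.

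\bibitem{KLM} D. Khoshnevisan, D. A. Levin and P. J. M\'endez-Hern\'andez. Exceptional times and invariance for dynamical random walks. \emph{Probab. Theory Related Fields} 134 (2006), 383--416.

\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\end{thebibliography}

\end{document}
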